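\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\D}{\overline{\mathbb D}}
\newcommand{\dd}{\,\mathrm d}\newcommand{\Y}{\mathcal Y}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\dpos}{d_{\rm pos}}\newcommand{\dstr}{d_{\rm str}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
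\allowdisplaybreaks

\title[Collision conditioning for interacting defects]{Sharp collision conditioning for any number of interacting point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the recovery of $N$ point defects from their nonlinear response degenerates as the minimum separation $h$ tends to zero.
For $N\ge3$ planar biharmonic defects with strengths in a compact positive interval, finitely many fixed readings on an arc give the inverse losses $h^{-(2N-2)}/\log(1/h)$ for positions and $h^{-(2N-1)}/\log(1/h)$ for strengths.
Both orders, including the logarithm, are optimal for the complete response if the endpoints of the interval have ratio at least two.
For Foldy--Lax scatterers in two and three dimensions, with a diagonally dominant interaction matrix and a sufficiently wide strength interval, the optimal losses are exactly those of linear super-resolution.
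The lower bounds come from asymmetric clusters on Chebyshev-type nodes whose response agrees with that of their mirror image through order $2N-2$, with all multiple scattering included.
In contrast, at almost every collinear cluster of biharmonic defects the loss exponent of the differential has order $\sqrt N$, while in the Born approximation it is always at least $2N-1$.
\end{abstract}
\maketitle

\section{Introduction}

Point defects that approach one another become hard to tell apart, and they also scatter onto one another. For additive sources the first effect is well understood: $N$ sources at separation $h$ can be resolved up to noise of order $h^{2N-1}$. We ask what the interaction does to this law.

Our main model is the operator $\Delta^2+\sum_{j=1}^N\alpha_j\delta_{x_j}$ in the plane, with $\alpha_j>0$. The defect part of its resolvent at a fixed point $-\lambda<0$ is observed through value and normal traces on an arc of a circle enclosing the sites. In terms of $b_j=1/\alpha_j$ and the free Green function $G$, the response of $p=(X,b)$ is
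\[
 F(p)=-W_XQ^{-1}W_X^*,\qquad Q=\diag(b_j)+(G(x_i-x_j))_{i,j},
\]
where the columns of $W_X$ are the traces of the fields $G(\cdot-x_j)$. Tokmagambetov \cite{T} proved that for $N=2$ the optimal inverse losses are $h^{-2}$ for positions and $h^{-3}$ for strengths.

For larger $N$ the problem changes in kind. Two additive collinear clusters agree through order $2N-2$ as soon as $2N-1$ moments agree. The nonlinear response has $N^2$ Taylor coefficients through that order, and the two clusters have only $4N$ parameters. This count suggests that the interaction should lower the exponent drastically. We show that it does so at almost every collinear cluster, but that in the worst case the exponent $2N-1$ survives.

\subsection{Three main results and their classes}

For $p=(X,b)$ and $\widetilde p=(Y,\widetilde b)$, call a matching $\pi$ \emph{optimal} if it minimizes $\max_j|x_j-y_{\pi(j)}|$. We label $\widetilde p$ by any optimal matching and put
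\[
 \dpos=\max_j|x_j-y_j|,\qquad \dstr=\max_j|b_j-\widetilde b_j|.
\]

\begin{enumerate}
\item \emph{The exact losses for biharmonic defects.}
Let $N\ge3$, let the sites of each configuration be $h$-separated, and let the inverse strengths lie in $[b_-,b_+]\subset(0,\infty)$. A finite boundary compression $P_m$, independent of $h$, gives
\[
 \dpos\le\frac{CD_m}{h^{2N-2}\log(1/h)},\qquad
 \dstr\le\frac{CD_m}{h^{2N-1}\log(1/h)},
\]
where $D_m=\|P_m(F(p)-F(\widetilde p))P_m\|$. The sites may cluster on any number of scales. If $b_+\ge2b_-$ and the position set contains a segment, neither bound can be improved, even with the complete response (Theorems~\ref{thm:upper} and~\ref{thm:lower}). At noise level $\eta$, the smallest resolvable separation then has order $(\eta/\log(1/\eta))^{1/(2N-1)}$.

\item \emph{The exact losses for Foldy--Lax scatterers.}
Consider $N\ge2$ Helmholtz point scatterers in $\R^d$, $d=2,3$, with inverse strengths in $[\beta,\Theta\beta]$. Assume that $\beta$ exceeds a fixed multiple of the size of the Green function at distance $h$. One incident wave gives
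\[
 \dpos/h+\dstr/\beta\le C\beta h^{-(2N-1)}\delta,
\]
where $\delta$ is the far-field discrepancy. If $\Theta>2$ for $d=2$, or $\Theta>N$ for $d=3$, this is optimal even when all incident waves are used (Theorem~\ref{thm:foldy}).

\item \emph{A square-root exponent at almost every collinear cluster.}
Shrink a fixed collinear cluster of biharmonic defects by a factor $t$. For almost every shape, the least singular value of the differential of the response lies between $ct^{8\lceil\sqrt N\rceil+3}$ and $Ct^{\lceil\sqrt{8N}\rceil-2}$. In the Born approximation it is $O(t^{2N-1})$ for every shape (Theorem~\ref{thm:generic}).
\end{enumerate}

Table~\ref{tab:classes} compares the two worst-case results.
\begin{table}[htbp]
\centering
\caption{Worst-case recovery of $N$ sites at separation $h$.}\label{tab:classes}
\begin{tabularx}{\linewidth}{@{}p{.21\linewidth}YYY@{}}
\toprule
 & Biharmonic, $\R^2$ & Helmholtz, $\R^2$ & Helmholtz, $\R^3$\\
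\midrule
Number of sites & $N\ge3$ & $N\ge2$ & $N\ge2$\\
Coupling & Any fixed $b_->0$ & $\beta\ge C_0\log(1/h)$ & $\beta\ge C_0/h$\\
Sufficient data & One finite matrix & One incident wave & One incident wave\\
Critical noise & $h^{2N-1}\log(1/h)$ & $h^{2N-1}/\beta$ & $h^{2N-1}/\beta$\\
Sharp when & $b_+\ge2b_-$ & $\Theta>2$ & $\Theta>N$\\
\bottomrule
\end{tabularx}
\end{table}
The conditions in its last row enter only the lower bounds, and we do not determine the optimal orders for narrower strength intervals. The rank $m$ is obtained by compactness. The third result concerns the differential along collinear perturbations and is not a global estimate.

\subsection{Methods and earlier work}

For additive Fourier data, the exponents $2N-2$ and $2N-1$ were established by Batenkov, Goldman and Yomdin \cite{BGY}. The corresponding resolution limits in several dimensions and for positive sources are in \cite{LZ,LHA}. Whether multiple scattering improves resolution has long been debated \cite{CC,Sim,RP}, and has been examined through Cram\'er--Rao bounds \cite{Sen,SN}. Alberti, Petit and Santacesaria \cite{APS} prove recovery guarantees for weak, separated Foldy--Lax scatterers by treating the interaction as noise. In our classes the interaction can be far larger than the signal of relative size $h^{2N-1}$ that has to be read. The closest result is the two-site theorem of \cite{T}. We know of no earlier sharp collision rate for an arbitrary number of interacting sites. From \cite{T} we take the biharmonic model, the uniqueness argument on an arc, the passage through effective charges, and the use of Kergin interpolation \cite{Mic} at clustered nodes.

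The upper bound of \cite{T} rests on the independence of the Green jets through order three. This fails at order four, because of the equation itself. We instead multiply the scattered field by a polynomial vanishing at its poles. The product satisfies a $\bar\partial$-inequality with a constant independent of the poles, and Carleman's inequality applies. Polynomial weights in planar Carleman estimates appear in Donnelly and Fefferman \cite{DF}. Polynomials vanishing at the sources are a standard test for point sources \cite{EE}, and projections that preserve separation are used in \cite{LZ}. To gain the logarithm we combine an identity of Alessandrini type \cite{Al} with a reading on which single scattering cancels.

Mirror pairs with matching moments occur in the additive lower bounds of \cite{LHA}. Our lower bounds need pairs for which every term of the multiple-scattering series matches as well. Their continuous prototypes are two classical facts: Chebyshev polynomials diagonalize the logarithmic kernel on an interval, and Legendre polynomials diagonalize Tuck's slender-body operator \cite{Tuck}. We construct asymmetric $N$-point versions of both operators that preserve polynomial degree and parity exactly.

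Section~\ref{sec:sources} contains the estimates for clustered sources. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the biharmonic bounds, Section~\ref{sec:foldy} treats Foldy--Lax scattering, and Section~\ref{sec:generic} treats generic clusters.

We identify $\R^2$ with $\C$ and write $\D$ for the closed unit disk. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $N$ and the fixed data of the class, except in Section~\ref{sec:generic}, where they also depend on the shape.

\section{Boundary response and clustered sources}\label{sec:sources}

\subsection{Defects, incident fields and charges}

Fix $\lambda>0$, a nonempty open arc $\gamma$ of the circle $|x|=R$, a compact set $K\subset B(0,R)$, and $0<b_-<b_+$. Let $\mathcal P_N(h)$ consist of all $p=(X,b)$ with
\[
 x_j\in K,\qquad |x_i-x_j|\ge h\quad(i\ne j),\qquad b_j\in[b_-,b_+].
\]
The Green function of $\Delta^2+\lambda$ is
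\[
 G(x)=\frac1{(2\pi)^2}\int_{\R^2}\frac{e^{ix\cdot\xi}}{|\xi|^4+\lambda}\dd\xi
     =-\frac{\im K_0(e^{i\pi/4}\lambda^{1/4}|x|)}{2\pi\sqrt\lambda}.
\]
It is a positive definite $C^1$ function, so $Q\ge b_-I$ even if sites coincide. The series for $K_0$ gives even entire functions $A_\lambda,E_\lambda$ with
\begin{equation}\label{eq:green}
 \begin{gathered}
 G(x)=A_\lambda(|x|)+E_\lambda(|x|)\log|x|,\\
 A_\lambda(r)=g+g'r^2+O(r^4),\qquad E_\lambda(r)=\frac{r^2}{8\pi}+O(r^6),
 \end{gathered}
\end{equation}
where $g=G(0)>0$ and $g'\in\R$.

Put $\Y=L^2(\gamma;\R)^2$, $\mathcal Tu=(u,\partial_\nu u)|_\gamma$ and $\psi(x)=\mathcal TG(\cdot-x)$. The columns of $W_X$ are the $\psi(x_j)$. Let $P_m$ project onto the first $m$ vectors of a fixed orthonormal basis of $\Y$. An input $a\in\Y$ generates the incident field $u_a(x)=\langle a,\psi(x)\rangle$, which solves $(\Delta^2+\lambda)u_a=0$ in $B(0,R)$. Then
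\[
 \langle a,F(p)a'\rangle=-B_p(u_a,u_{a'}),\qquad B_p(u,v)=u(X)^TQ^{-1}v(X),
\]
where $u(X)=(u(x_j))_j$. We extend these formulas bilinearly to complex inputs. The \emph{charges} and the \emph{total field} of an incident field $u$ are
\[
 q=Q^{-1}u(X),\qquad U=u-\sum_jq_jG(\cdot-x_j).
\]
Thus $q_j=\alpha_jU(x_j)$. Let $\widetilde q,V$ be the charges and total field of $v$ for the configuration $\widetilde p$. The double sums containing $G(x_i-y_j)$ cancel in $q^TV(X)-\widetilde q^TU(Y)$, so
\begin{equation}\label{eq:aless}
 B_p(u,v)-B_{\widetilde p}(u,v)=\sum_j\alpha_j(UV)(x_j)-\sum_j\widetilde\alpha_j(UV)(y_j).
\end{equation}

We use the following uniqueness property from \cite[proof of Lemma 2.1]{T}.
\begin{itemize}
\item[(U)] Let $S\subset B(0,R)$ be compact with connected complement. If a real function $u$ solves $(\Delta^2+\lambda)u=0$ off $S$, decays exponentially with its derivatives, and satisfies $\mathcal Tu=0$, then $u=0$ off $S$.
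\end{itemize}
Indeed, by analyticity both traces vanish on the whole circle. Integration by parts gives $\int_{|x|>R}(|\Delta u|^2+\lambda u^2)=0$, and analytic continuation finishes the argument.

\begin{lemma}[Monomial incident fields]\label{lem:jets}
Fix $l_0$. For all large $m$, all $c\in K$ and $0\le l\le l_0$, there is a complex input in the range of $P_m$, of norm $O(1)$, whose field $u_l$ satisfies
\[
 t^{-l}u_l(c+tz)=z^l+O(t^4)\quad\text{in }C^1(\D)\text{ as }t\downarrow0.
\]
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the space of jets of order $l_0+3$ of local solutions of $(\Delta^2+\lambda)u=0$. By translation invariance it does not depend on the base point. The map sending $a$ to the jet of $u_a$ at $c$ is onto $\mathcal J$. To see this, let a real distribution $D$ supported at $c$ annihilate every $u_a$. Then $\mathcal T(G*D)=0$, so $G*D$ is supported at $c$ by (U). Hence $D=(\Delta^2+\lambda)(G*D)$ annihilates every local solution.

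These surjections have finite rank and depend continuously on $c\in K$. For large $m$, their compositions with $P_m$ therefore have uniformly bounded right inverses. Apply these to the jet of the solution
\[
 z^l\sum_{j\ge0}\frac{(-\lambda)^j\,l!\,|z|^{4j}}{16^j(2j)!\,(2j+l)!}
\]
and use Taylor's formula.
\end{proof}

\subsection{Continuation uniformly in the poles}

Fix $0<r_0<r_1<r_2$, and let $\|U\|_{\mathcal A}$ be the $C^1$ norm on the annulus $r_1\le|z|\le r_2$.

\begin{lemma}[A weighted interior bound]\label{lem:carleman}
Let $\kappa\in\C$, let $|z_1|,\ldots,|z_n|\le r_0$, with repetitions allowed, and put $\Omega(z)=\prod_j(z-z_j)$. If $(\Delta-\kappa)U=\sum_j\sigma_j\delta_{z_j}$ in the plane, then
\begin{equation}\label{eq:weighted}
 |\Omega|\,(|U|+|\nabla U|)\le C\|U\|_{\mathcal A}\quad\text{in }B(0,r_1)\setminus\{z_j\}.
\end{equation}
Moreover $|\sigma_i|\prod_{j\ne i}|z_i-z_j|\le C\|U\|_{\mathcal A}$ for every $i$. The constant depends only on $n$, $\kappa$ and the radii.
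\end{lemma}
\begin{proof}
Near $z_j$, the function $U$ is a multiple of $I_0(\sqrt\kappa\,|z-z_j|)\log|z-z_j|$ plus a smooth function. Hence
\[
 f=(f_1,f_2)=(\Omega\,\partial U,\ \Omega\,\overline U)
\]
is continuous and locally in $W^{1,2}$. Away from the poles, $\bar\partial f_1=\kappa\Omega U/4$ and $\bar\partial f_2=\Omega\,\overline{\partial U}$. Thus $|\bar\partial f|\le M|f|$ almost everywhere, with $M=\max(1,|\kappa|/4)$.

Let $\chi\in C_c^\infty(B(0,r_2))$ equal one on $B(0,r_1)$. Then $v=\chi f$ satisfies
\begin{equation}\label{eq:dbar}
 |\bar\partial v|\le M|v|+C\|U\|_{\mathcal A}.
\end{equation}
Carleman's inequality states that
\[
 \tau\int|v|^2e^{\tau|z|^2}\le\int|\bar\partial v|^2e^{\tau|z|^2}
\]
for compactly supported $v\in W^{1,2}$. It follows from $[Z^*,Z]=\tau$ for $Z=\bar\partial-\tau z/2$. With $\tau=2M^2+1$ it gives $\|v\|_2\lesssim\|U\|_{\mathcal A}$.

Now $v=(\pi z)^{-1}*\bar\partial v$, and $1/z$ is locally in $L^{4/3}$. Young's inequality and \eqref{eq:dbar} bound first $\|v\|_4$ and then $\|v\|_\infty$ by $C\|U\|_{\mathcal A}$. The same argument for $\overline U$ controls $\Omega\bar\partial U$ and proves \eqref{eq:weighted}. If $z_i$ is not repeated, then $f_1(z_i)=\sigma_i\Omega'(z_i)/(4\pi)$, which gives the last assertion. If it is repeated, the product vanishes.
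\end{proof}

We observe a finitely supported measure $\sigma$ in one of two ways:
\begin{equation}\label{eq:obs}
 |\sigma|_{\rm obs}=\Big\|P_m\int\psi\dd\sigma\Big\|
 \qquad\text{or}\qquad
 |\sigma|_{\rm obs}=\max_{|\theta|=1}\Big|\int e^{-ik\theta\cdot x}\dd\sigma(x)\Big|.
\end{equation}
In the first case $\sigma$ is real. In the second, $\sigma$ may be complex, $k>0$ is fixed, and $K$ is a compact subset of $\R^2$ or $\R^3$. For an entry $z$ of the list $x_1,\ldots,x_N,y_1,\ldots,y_N$, let $\Pi(z)$ be the product of its distances to the other $2N-1$ entries.

\begin{proposition}[Stability for clustered sources]\label{prop:sources}
There is $c_0=c_0(N)\in(0,1/8]$ such that the following holds for large $m$ and small $h$. Let $X,Y$ be $h$-separated lists of $N$ points of $K$, and let $\sigma=\sum_jq_j\delta_{x_j}-\sum_j\widetilde q_j\delta_{y_j}$. Then
\begin{equation}\label{eq:product}
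 |q_i|\,\Pi(x_i)+|\widetilde q_i|\,\Pi(y_i)\lesssim|\sigma|_{\rm obs}.
\end{equation}
If $\rho=\max_j|x_j-y_j|\le c_0h$, then also
\begin{equation}\label{eq:mass}
 |q_i-\widetilde q_i|\lesssim\frac{|\sigma|_{\rm obs}}{h\prod_{j\ne i}|x_i-x_j|^2}+\rho\,|\widetilde q_i|.
\end{equation}
\end{proposition}
\begin{proof}
We begin in the plane. Choose the radii so that $K\subset B(0,r_0)$, with $r_2<R$ in the first case. In the first case let $\kappa=i\sqrt\lambda$, and let $U$ be the decaying solution of $(\Delta-\kappa)U=\sigma$. Partial fractions give $\im U=\sqrt\lambda\,G*\sigma$. In the second case let $\kappa=-k^2$, and let $U$ be the outgoing solution. We claim that
\begin{equation}\label{eq:observability}
 \|U\|_{\mathcal A}\lesssim|\sigma|_{\rm obs}
\end{equation}
for all $\sigma$ with at most $2N$ atoms in $K$.

Otherwise there is a sequence with $\|U_n\|_{\mathcal A}=1$ whose observations tend to zero, with $m=m_n\to\infty$ in the first case. By Lemma~\ref{lem:carleman}, it is locally bounded in $r_0<|z|<r_2$. Fix $r'\in(r_0,r_1)$. By interior regularity, the Cauchy data of a subsequence converge uniformly on $|z|=r'$. Green's representation formula then gives smooth local convergence in $|z|>r'$. The limit $U$ is exponentially decaying or outgoing, respectively, and $\|U\|_{\mathcal A}=1$.

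In the first case $\mathcal T\im U=0$. Hence $\im U=0$ by (U), and $\sqrt\lambda\operatorname{Re}U=\Delta\im U=0$. In the second case the far field of $U$ vanishes, so $U=0$ by Rellich's lemma. This contradiction proves \eqref{eq:observability}. The last assertion of Lemma~\ref{lem:carleman} now gives \eqref{eq:product}.

Suppose $\rho\le h/8$. The circle $|x-x_i|=h/2$ encloses only $x_i$ and $y_i$, and on it $|\Omega|\gtrsim h^2\prod_{j\ne i}|x_i-x_j|^2$. Green's formula with $v(x)=I_0(\sqrt\kappa\,|x-x_i|)$ gives
\[
 q_i-\widetilde q_iv(y_i)=\oint(v\,\partial_\nu U-U\partial_\nu v).
\]
Since $v(y_i)=1+O(\rho)$, the estimates \eqref{eq:weighted} and \eqref{eq:observability} prove \eqref{eq:mass}.

In $\R^3$, the $2N$ entries determine at most $N(2N-1)$ lines. Choose a unit vector $e$ whose angle with each of them has sine at least $c_N>0$. This is possible because sufficiently small caps about their directions do not cover the sphere. Orthogonal projection onto $e^\perp$ preserves all mutual distances up to the factor $c_N$. The directions $\theta\perp e$ give the planar observation of the projected measure. Both estimates follow from the planar case, with $c_0=c_N/8$.
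\end{proof}

\subsection{From distance products to a matching}

\begin{lemma}[Products control the optimal matching]\label{lem:matching}
Let $X,Y$ be $h$-separated lists of $N\ge2$ points. Put $H=\diam(X\cup Y)$, and let $\Pi_*$ be the largest of the $2N$ products $\Pi(z)$. Then $\Pi_*\gtrsim\dpos h^{2N-2}$. If $N\ge3$, then
\begin{equation}\label{eq:matching}
 \Pi_*\gtrsim\dpos\,h^{2N-4}H^2.
\end{equation}
If $\dpos<h/3$, then for every $i$
\begin{equation}\label{eq:spread}
 \prod_{j\ne i}|x_i-x_j|^2\gtrsim h^{2N-4}H^2.
\end{equation}
\end{lemma}
\begin{proof}
Write $\rho=\dpos$. If $\rho<h/3$, then $H\le2\diam X$. Each $x_i$ is therefore at distance at least $H/4$ from some $x_j$, which proves \eqref{eq:spread}. Also $|x_i-y_j|\ge\frac23|x_i-x_j|$ for $j\ne i$. Choosing $i$ with $|x_i-y_i|=\rho$ gives both bounds on $\Pi_*$.

Let $\rho\ge h/3$. Join two entries when their distance is at most $r=\rho/(2N)$. If each component contained equally many entries of $X$ and $Y$, matching within components would cost at most $(2N-1)r<\rho$. Hence at least two components are unbalanced, and one of them has at most $N$ entries. Say that it has more entries from $X$.

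An entry of $Y$ within $h/(6N)$ of an entry of $X$ lies in the same component, and it cannot be this close to two entries of $X$. So the chosen component contains an entry $z$ whose distances to all other entries are at least $h/(6N)$. At least $N$ of these distances exceed $r$. This proves the first bound.

For $N\ge3$ the three largest distances exceed $r$, and it remains to see that the two largest are $\gtrsim H$. This is clear if $H\le8\rho$. Otherwise some entry is at distance at least $H/2$ from $z$, and its matched partner is at distance at least $3H/8$.
\end{proof}

\section{Global stability for biharmonic defects}\label{sec:upper}

Throughout this section $N\ge3$ and $p,\widetilde p\in\mathcal P_N(h)$. We put
\[
 d_h=\dpos/h+\dstr,\qquad H=\diam(X\cup Y),\qquad \Lambda=H/h\ge1.
\]
We first prove an estimate that improves with $\Lambda$. For small $\Lambda$ we then obtain the logarithm from double scattering.

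\subsection{An estimate involving the diameter}

\begin{proposition}[All cluster geometries]\label{prop:diameter}
For large $m$ and small $h$,
\[
 d_h\lesssim\Lambda^{-2}h^{-(2N-1)}D_m.
\]
\end{proposition}
\begin{proof}
The $i$th charge of $u_a$ is $\langle a,W_XQ^{-1}e_i\rangle$. The vector $W_XQ^{-1}e_i$ is continuous on $K^N\times[b_-,b_+]^N$, where collisions are allowed. It never vanishes. Indeed, suppose that $r=Q^{-1}e_i$ satisfies $W_Xr=0$. By (U), the measure $\sum_jr_j\delta_{x_j}$ is zero. Then $Qr=\diag(b_j)r$, so $r=e_i/b_i$, and the measure is not zero.

By compactness, $\|P_mW_XQ^{-1}e_i\|\gtrsim1$ for large $m$. For each $i$ we can thus choose a unit input $a$ in the range of $P_m$ whose charges $q$ for $p$ satisfy $|q_i|\gtrsim1$. Let $\widetilde q$ be its charges for $\widetilde p$. All charges are $O(1)$, and the measure in Proposition~\ref{prop:sources} has $|\sigma|_{\rm obs}\le D_m$. Hence $\Pi(x_i)\lesssim D_m$. By symmetry $\Pi_*\lesssim D_m$, and \eqref{eq:matching} gives the required bound for $\dpos/h$.

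If $\dpos>c_0h$, then $\dstr\lesssim\dpos/h$. Otherwise \eqref{eq:mass} and \eqref{eq:spread} give
\[
 |q-\widetilde q|\lesssim\Lambda^{-2}h^{-(2N-1)}D_m+\dpos.
\]
Subtracting the two charge equations yields
\begin{equation}\label{eq:balance}
 (Q-\widetilde Q)q=u_a(X)-u_a(Y)-\widetilde Q(q-\widetilde q).
\end{equation}
Since $G$ is Lipschitz, the $i$th entry of the left side is $(b_i-\widetilde b_i)q_i+O(\dpos)$. Division by $q_i$ finishes the proof.
\end{proof}

\subsection{Moments and total fields of a small cluster}

Put $z_j=(x_j-x_1)/H$ and $\zeta_j=(y_j-x_1)/H$. These points lie in $\D$. Define
\[
 \mu=\sum_j\alpha_j\delta_{z_j},\qquad \nu=\sum_j\widetilde\alpha_j\delta_{\zeta_j},\qquad
 \sigma=\mu-\nu,\qquad M_n=\max_{l+l'\le n}|\sigma(z^l\bar z^{l'})|.
\]
Pairing the matched atoms gives
\begin{equation}\label{eq:lip}
 |\sigma(f)|\lesssim d_h\bigl(\|f\|_\infty+\Lambda^{-1}\|\nabla f\|_\infty\bigr),\qquad f\in C^1(\D).
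\end{equation}

\begin{lemma}[Three moment estimates]\label{lem:moments}
With $M=M_{2N-1}$,
\begin{align}
 d_h&\lesssim\Lambda^{2N-3}M,\label{eq:m1}\\
 M&\lesssim M_{2N-2}+|\sigma(z^{2N-2}\bar z)|,\label{eq:m2}\\
 |\sigma(\Psi)|&\lesssim\Lambda^2M\,\|\Psi\|_{C^{2N-3}(2\D)}.\label{eq:m3}
\end{align}
\end{lemma}
\begin{proof}
Test $\sigma$ with the product of the factors $z-z'$ over all but one of the $2N$ scaled entries $z'$. This gives $\Pi_*\lesssim H^{2N-1}M$, and so $\dpos/h\lesssim\Lambda^{2N-3}M$ by \eqref{eq:matching}. For the strengths we may assume $\dpos\le h/8$. The polynomial $f(z)=\prod_{j\ne i}(z-z_j)(z-\zeta_j)$ satisfies
\[
 \sigma(f)=\alpha_if(z_i)-\widetilde\alpha_if(\zeta_i),\qquad
 \frac{f(\zeta_i)}{f(z_i)}=1+O(\dpos/h),
\]
and $|f(z_i)|\gtrsim\Lambda^{-(2N-4)}$ by \eqref{eq:spread}. This proves \eqref{eq:m1}.

Next take the product of $z-z'$ over all entries except $z_1$, and conjugate any $l'$ of its factors. The modulus of its integral against $\sigma$ does not depend on $l'$. That integral equals $\sigma(z^{2N-1-l'}\bar z^{l'})+O(M_{2N-2})$. This proves \eqref{eq:m2}.

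For any $2N$ points of $\D$, Kergin interpolation gives a polynomial of degree at most $2N-1$ that agrees with $f$ at these points and has coefficients $O(\|f\|_{C^{2N-1}(\D)})$, uniformly in the points \cite{Mic}. Thus $|\sigma(f)|\lesssim M\|f\|_{C^{2N-1}(\D)}$. Let $\Psi$ have unit norm. Convolve it, at scale $1/\Lambda$, with a smooth kernel supported in $\D$ that reproduces polynomials of degree at most $2N-4$. On $\D$, the result $f$ satisfies
\[
 \|f\|_{C^{2N-1}}\lesssim\Lambda^2,\qquad
 \|\Psi-f\|_\infty+\Lambda^{-1}\|\nabla(\Psi-f)\|_\infty\lesssim\Lambda^{-(2N-3)}.
\]
Hence $|\sigma(f)|\lesssim\Lambda^2M$, while $|\sigma(\Psi-f)|\lesssim M$ by \eqref{eq:lip} and \eqref{eq:m1}.
\end{proof}

Set $\ell_t=\log t+8\pi g'$ and $\Gamma_t(z)=|z|^2(\ell_t+\log|z|)/(8\pi)$. By \eqref{eq:green},
\begin{equation}\label{eq:scaledgreen}
 G(tz)=g+t^2\Gamma_t(z)+O(t^4)\quad\text{in }C^1(2\D).
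\end{equation}

\begin{lemma}[Total fields through double scattering]\label{lem:total}
Fix $l_0$, and let $m$ be large and $t$ small. Consider a configuration with sites $c+tz_j$, where $c\in K$ and $z_j\in\D$, and put $\mu=\sum_j\alpha_j\delta_{z_j}$. For each $l\le l_0$ there is a complex input in the range of $P_m$, of norm $O(t^{-l})$, whose total field at $c+tz$ is
\begin{equation}\label{eq:total}
 U_l(z)=z^l-t^2\int\zeta^l\,\Gamma_t(z-\zeta)\dd\mu(\zeta)+O(t^4\log^2t)\quad\text{in }C^1(\D).
\end{equation}
\end{lemma}
\begin{proof}
Use the fields of Lemma~\ref{lem:jets}. By \eqref{eq:scaledgreen},
\[
 Q-g\,u_0(X)\mathbf1^T=\diag(b_j)+O(t^2|\log t|).
\]
Let $q$ solve $(Q-g\,u_0(X)\mathbf1^T)q=t^{-l}u_l(X)$. Then $q_j=\alpha_jz_j^l+O(t^2|\log t|)$, and $q$ is the charge vector of the incident field $t^{-l}u_l+g(\sum_jq_j)u_0$. In its total field, the second summand cancels the constant term of \eqref{eq:scaledgreen} up to $O(t^4)$. What remains is $z^l-t^2\sum_jq_j\Gamma_t(z-z_j)+O(t^4)$.
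\end{proof}

Let $V_l$ be the corresponding fields for a second configuration, with measure $\nu$. Let $S(z,\zeta)=\sum_lc_lz^l\zeta^{n-l}$ be a symmetric polynomial of degree $n\le l_0$ with $S(z,z)=0$. Multiplying the expansions \eqref{eq:total} gives
\begin{equation}\label{eq:double}
 \sum_lc_lU_lV_{n-l}=-t^2\int S(z,\zeta)\Gamma_t(z-\zeta)\dd(\mu+\nu)(\zeta)+O(t^4\log^2t)
\end{equation}
in $C^1(\D)$. Single scattering has cancelled in this combination.

\subsection{The logarithmic gain}

\begin{theorem}[Uniform inverse rates for $N$ defects]\label{thm:upper}
Let $N\ge3$. There are $m$, $C$ and $h_0>0$ such that, for $0<h\le h_0$ and all $p,\widetilde p\in\mathcal P_N(h)$,
\[
 \frac{\dpos}h+\dstr\le\frac{C\,\|P_m(F(p)-F(\widetilde p))P_m\|}{h^{2N-1}\log(1/h)}.
\]
\end{theorem}
\begin{proof}
Put $L=\log(1/h)$, and let $\epsilon\in(0,1)$ be a constant to be fixed below. If $\Lambda^2\ge\epsilon L$, Proposition~\ref{prop:diameter} gives the result. Assume $\Lambda^2<\epsilon L$. Then $h\le H\le h\sqrt L$, so $|\ell_H|\asymp L$ and $HL\le1$ for small $h$. The constants that follow do not depend on $\epsilon$.

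Apply Lemma~\ref{lem:total} to both configurations, with $c=x_1$, $t=H$ and $l_0=2N-2$. Conjugating an input conjugates its total field. By \eqref{eq:aless},
\begin{equation}\label{eq:readings}
 |\sigma(U_lV_{l'})|+|\sigma(U_l\overline{V_{l'}})|\lesssim H^{-l-l'}D_m.
\end{equation}
Since $U_l\overline{V_{l'}}=z^l\bar z^{l'}+O(H^2L)$ in $C^1(\D)$, the estimate \eqref{eq:lip} gives
\begin{equation}\label{eq:low}
 M_{2N-2}\lesssim H^{-(2N-2)}D_m+H^2L\,d_h.
\end{equation}

To read the top moment, take
\[
 S(z,\zeta)=(z-\zeta)^{2N-4}(z+\zeta).
\]
This polynomial is symmetric, has degree $2N-3$, and vanishes on the diagonal because $N\ge3$. Put
\begin{align*}
 \Psi_0(z)&=\int S(z,\zeta)|z-\zeta|^2\dd(\mu+\nu)(\zeta),\\
 \Psi_1(z)&=\int S(z,\zeta)|z-\zeta|^2\log|z-\zeta|\dd(\mu+\nu)(\zeta).
\end{align*}
Integrate \eqref{eq:double} against $\sigma$ and divide by $H^2$. By \eqref{eq:readings} and \eqref{eq:lip},
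\begin{equation}\label{eq:top}
 |\ell_H\sigma(\Psi_0)+\sigma(\Psi_1)|\lesssim H^{-(2N-1)}D_m+H^2L^2d_h.
\end{equation}

The polynomial $\Psi_0$ has bounded coefficients. Its only term of degree $2N-1$ is $(\mu+\nu)(\D)\,z^{2N-2}\bar z$, and $(\mu+\nu)(\D)\ge2N/b_+$. Thus \eqref{eq:m2} gives $M\lesssim M_{2N-2}+|\sigma(\Psi_0)|$. The function $z^{2N-4}|z|^2\log|z|$ is of class $C^{2N-3}$, so \eqref{eq:m3} gives $|\sigma(\Psi_1)|\lesssim\Lambda^2M\le\epsilon LM$. Combining these two bounds with \eqref{eq:low}, \eqref{eq:top} and \eqref{eq:m1}, we obtain
\[
 LM\le CH^{-(2N-1)}D_m+C\bigl(\epsilon+H^2L\Lambda^{2N-3}\bigr)LM.
\]
Fix $\epsilon$ with $C\epsilon\le1/4$. Since $H^2L\Lambda^{2N-3}\le h^2L^{N+1}$, the last term can be absorbed for small $h$. A final use of \eqref{eq:m1} gives
\[
 d_h\lesssim\frac{\Lambda^{2N-3}D_m}{H^{2N-1}L}\le\frac{D_m}{h^{2N-1}L}.\qedhere
\]
\end{proof}

\begin{remark}[Why pairs are different]
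No nonzero symmetric polynomial of degree one vanishes on the diagonal. The reading used above therefore has no counterpart for $N=2$. This agrees with the optimal losses of \cite{T}, which contain no logarithm.
\end{remark}

\section{Mirror clusters and matching lower bounds}\label{sec:lower}

\subsection{Two discrete kernels that preserve polynomials}

\begin{lemma}[Asymmetric nodes with symmetric polynomial action]\label{lem:nodes}
Let $N\ge2$, and let $\varphi(\xi)$ be $\log|\xi|$ or $1/|\xi|$. There are distinct $s_1,\ldots,s_N\in[-1,1]$, weights $w_j>0$, and a linear map $T$ on the polynomials of degree at most $2N-2$ that does not raise degrees, with the following properties. For every such polynomial $f$, every $i$ and both signs,
\begin{gather}
 \sum_jw_jf(s_j)=\sum_jw_jf(-s_j),\label{eq:quadrature}\\
 \sum_{j\ne i}w_j\,\varphi(s_i-s_j)\bigl(f(\pm s_j)-f(\pm s_i)\bigr)=(Tf)(\pm s_i).\label{eq:invariance}
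\end{gather}
The sets $\{s_j\}$ and $\{-s_j\}$ differ, and every optimal matching between them pairs some $s_i$ with some $-s_j$ such that $w_i\ne w_j$. For the logarithm the weights are $1$ and $2$. For $1/|\xi|$, the ratio $\max w_j/\min w_j$ can be made smaller than any given $\Theta>N$.
\end{lemma}
\begin{proof}
\emph{The logarithmic kernel.} Let $n=2N-1$ and $s_j=\cos(2\pi(j-1)/n)$. Put $w_1=1$ and $w_j=2$ for $j>1$. Thus we project a regular $n$-gon onto an axis through a vertex and count multiplicities. The nodes $s_j$ arise from the angle set $\mathcal S=(2\pi/n)\mathbb Z$ modulo $2\pi$, and the nodes $-s_j$ from $\mathcal S=\pi+(2\pi/n)\mathbb Z$. Both sets are invariant under $\theta\mapsto-\theta$.

It suffices to consider the Chebyshev polynomials $f(\cos\theta)=\cos l\theta$ with $0\le l<n$. For either set, $\sum_{\theta\in\mathcal S}\cos l\theta$ is $n$ if $l=0$ and zero otherwise. This proves \eqref{eq:quadrature}.

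Put $\mathcal L(\theta)=\log|2\sin(\theta/2)|$, with the value zero on $2\pi\mathbb Z$. If $\cos\theta\ne\cos\theta'$, then
\[
 \log|\cos\theta'-\cos\theta|=\mathcal L(\theta'-\theta)+\mathcal L(\theta'+\theta)-\log2.
\]
At the node $\cos\theta$, with $\theta\in\mathcal S$, write the left side of \eqref{eq:invariance} as a sum over $\theta'\in\mathcal S$. The terms with $\cos\theta'=\cos\theta$ may be included, since the difference of the values of $f$ vanishes there. The substitution $\theta'\mapsto-\theta'$ shows that the two terms containing $\mathcal L$ contribute equally. The sum is therefore
\[
 \sum_{r=1}^{n-1}\Bigl(\cos l\bigl(\theta+\tfrac{2\pi r}n\bigr)-\cos l\theta\Bigr)\Bigl(2\mathcal L\bigl(\tfrac{2\pi r}n\bigr)-\log2\Bigr).
\]
The terms containing $\sin l\theta$ cancel under $r\mapsto n-r$. What remains is $\tau_l\cos l\theta$, where $\tau_l$ depends only on $l$ and $n$. Define $Tf=\tau_lf$.

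The two node sets are disjoint, and the order-preserving matching costs at most $\pi/n<2$. Their only nodes of weight one are $1$ and $-1$. No optimal matching pairs these two.

\emph{The kernel $1/|\xi|$.} Let $\vartheta=\pi/(2N)$ and $0<\varepsilon<\vartheta$. Put
\[
 \theta_j=(2j-1)\vartheta+\varepsilon,\qquad s_j=\cos\theta_j,\qquad w_j=\sin\theta_j.
\]
Up to a reversal of the indices, reflecting the weighted nodes amounts to replacing $\varepsilon$ by $-\varepsilon$. For $1\le l\le2N-1$, the identity
\[
 2\sin l\vartheta\,\sin l\theta=\cos l(\theta-\vartheta)-\cos l(\theta+\vartheta)
\]
makes the following sums telescope:
\begin{align*}
 \sum_j\sin l\theta_j&=\frac{(1-(-1)^l)\cos l\varepsilon}{2\sin l\vartheta},\\
 \sum_{j\ne i}\sgn(s_j-s_i)\sin l\theta_j&=\frac{(1+(-1)^l)\cos l\varepsilon-2\cos l\vartheta\,\cos l\theta_i}{2\sin l\vartheta}.
\end{align*}
The function $\sin\theta\,f(\cos\theta)$ is a combination of the $\sin l\theta$ with $1\le l\le\deg f+1$. The first formula is even in $\varepsilon$, which proves \eqref{eq:quadrature}. The second shows that
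\[
 \sum_{j\ne i}w_j\sgn(s_j-s_i)f(s_j)=(T_0f)(s_i),
\]
where $T_0f$ is a polynomial of degree at most $\deg f+1$ that is unchanged when $\varepsilon$ changes sign. Finally,
\[
 \frac{s_j^l-s_i^l}{|s_j-s_i|}=\sgn(s_j-s_i)\sum_{r=0}^{l-1}s_i^{l-1-r}s_j^r.
\]
So \eqref{eq:invariance} holds with $T\xi^l=\sum_{r<l}\xi^{l-1-r}T_0\xi^r$, which has degree at most $l$.

For small $\varepsilon$ the only optimal matching preserves order. It pairs the distinct nodes $\cos(\vartheta\pm\varepsilon)$, whose weights $\sin(\vartheta\pm\varepsilon)$ differ. The ratio of the weights is at most $1/\sin(\vartheta-\varepsilon)$, and $1/\sin\vartheta\le N$.
\end{proof}

\subsection{Cancellation in the full scattering series}

Fix nodes $s=(s_j)$ and weights as in Lemma~\ref{lem:nodes}. Given even entire functions $A,E$ and $\beta_0,\tau\in\C$, define a symmetric matrix $\mathcal Q(\tau)$ by
\begin{equation}\label{eq:Qtau}
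 \begin{aligned}
 \mathcal Q(\tau)_{ij}&=A(\tau(s_i-s_j))+E(\tau(s_i-s_j))\,\varphi(s_i-s_j)\qquad(i\ne j),\\
 \mathcal Q(\tau)_{ii}&=A(0)+\frac1{w_i}\Bigl(\beta_0-E(0)\sum_{j\ne i}w_j\varphi(s_i-s_j)\Bigr).
 \end{aligned}
\end{equation}
For $u,v$ holomorphic near zero, compare the cluster with its mirror image through
\[
 \mathcal D_\tau(u,v)=u(\tau s)^T\mathcal Q(\tau)^{-1}v(\tau s)-u(-\tau s)^T\mathcal Q(\tau)^{-1}v(-\tau s).
\]

\begin{lemma}[Agreement through order $2N-2$]\label{lem:allorders}
If $\mathcal Q(0)$ is invertible, then $\mathcal D_\tau(u,v)$ has a zero of order at least $2N-1$ at $\tau=0$.
\end{lemma}
\begin{proof}
With $\mathsf W=\diag(w_j)$ we have $\mathcal Q(\tau)\mathsf W=\beta_0+\mathcal K(\tau)$, where
\[
 (\mathcal K(\tau)f)_i=\sum_jw_jA(\tau(s_i-s_j))f_j
 +\sum_{j\ne i}w_j\varphi(s_i-s_j)\bigl(E(\tau(s_i-s_j))f_j-E(0)f_i\bigr).
\]
Let $\mathcal R$ be the ring of series $f=\sum_l\tau^lf_l(\xi)$ modulo $\tau^{2N-1}$, where each $f_l$ is a polynomial of degree at most $l$. It contains $u(\tau\xi)$ and $v(\tau\xi)$. Let $I$ be the common functional in \eqref{eq:quadrature}. For $f\in\mathcal R$ put
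\[
 (\mathsf Kf)(\xi)=I_r\bigl[A(\tau(\xi-r))f(r)\bigr]+T_r\bigl[E(\tau(\xi-r))f(r)\bigr]\Big|_{r=\xi},
\]
where $I_r$ and $T_r$ act in the variable $r$. In each bracket, the coefficient of $\tau^l$ has total degree at most $l\le2N-2$ in $(\xi,r)$. Since $T$ does not raise degrees, $\mathsf K$ maps $\mathcal R$ into itself.

By Lemma~\ref{lem:nodes} and the evenness of $A$ and $E$, we have $(\mathsf Kf)(\pm s)=\mathcal K(\tau)f(\pm s)$ modulo $\tau^{2N-1}$. For every $n\ge0$ it follows that
\[
 u(\pm\tau s)^T\mathsf W\mathcal K(\tau)^nv(\pm\tau s)=I\bigl[u(\tau\xi)\,\mathsf K^nv(\tau\xi)\bigr]\pmod{\tau^{2N-1}}.
\]
The right side does not depend on the sign. For large $|\beta_0|$, the Neumann series of $\mathcal Q(\tau)^{-1}=\mathsf W(\beta_0+\mathcal K(\tau))^{-1}$ converges uniformly on $|\tau|\le1$ and proves the assertion. Each Taylor coefficient of $\mathcal D_\tau(u,v)$ is a rational function of $\beta_0$, regular wherever $\mathcal Q(0)$ is invertible. This proves the general case.
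\end{proof}

\subsection{Sharpness and the resolution limit}

\begin{theorem}[Sharpness for the complete response]\label{thm:lower}
Let $N\ge3$ and $b_+\ge2b_-$, and suppose that $K$ contains a segment. For every small $h$ there are $p,\widetilde p\in\mathcal P_N(h)$ with
\[
 \|F(p)-F(\widetilde p)\|\asymp h^{2N-1}\log(1/h),\qquad \dpos\asymp h,\qquad \dstr\asymp1.
\]
Hence the best inverse Lipschitz constants on $\mathcal P_N(h)$ have order
\[
 \frac{h^{-(2N-2)}}{\log(1/h)}\quad\text{for }\dpos,\qquad
 \frac{h^{-(2N-1)}}{\log(1/h)}\quad\text{for }\dstr,
\]
both for $F$ and for the compression of Theorem~\ref{thm:upper}.
\end{theorem}
\begin{proof}
Let the segment have midpoint $c$ and unit direction $e$. Take the logarithmic nodes, and put $t=h/\min_{i\ne j}|s_i-s_j|$. Give $p$ the sites $c+ts_je$ and $\widetilde p$ the sites $c-ts_je$, with inverse strengths $2b_-/w_j\in\{b_-,2b_-\}$ in both cases. The assertions about the two distances follow from Lemma~\ref{lem:nodes}.

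Use \eqref{eq:Qtau} with $A=A_\lambda$, $E=E_\lambda$ and $\beta_0=2b_-$. Since $E(0)=0$, both configurations have the matrix
\[
 Q=\mathcal Q(t)+\log t\,\bigl(E(t(s_i-s_j))\bigr)_{i,j}.
\]
There is $r>0$ such that, for all unit inputs $a,a'$, the functions $u(\xi)=u_a(c+\xi e)$ and $v(\xi)=u_{a'}(c+\xi e)$ extend holomorphically to $|\xi|\le r$, with supremum norms $\|u\|_r,\|v\|_r\lesssim1$. The matrix $\mathcal Q(0)=\diag(b_j)+g\mathbf1\mathbf1^T$ is positive definite, so $\mathcal Q(\tau)^{-1}$ is bounded on a fixed complex disk. Lemma~\ref{lem:allorders} and the Schwarz lemma give
\begin{equation}\label{eq:schwarz}
 |\mathcal D_t(f_1,f_2)|\lesssim t^{2N-1}\|f_1\|_r\|f_2\|_r
\end{equation}
for holomorphic $f_1,f_2$. Moreover $\mathcal D_t(f_1,f_2)=0$ if both functions are even.

It remains to include the term with $\log t$. Put $q=Q^{-1}u(ts)$ and $\widetilde q=Q^{-1}v(-ts)$, and define
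\[
 u^\flat(\xi)=u(\xi)-\log t\sum_jq_jE(\xi-ts_j),\qquad
 v^\flat(\xi)=v(\xi)-\log t\sum_j\widetilde q_jE(\xi+ts_j).
\]
Then $\mathcal Q(t)q=u^\flat(ts)$ and $\mathcal Q(t)\widetilde q=v^\flat(-ts)$. As in \eqref{eq:aless}, the double sums cancel, and
\begin{align*}
 \mathcal D_t(u^\flat,v^\flat)&=q^Tv^\flat(ts)-\widetilde q^Tu^\flat(-ts)=q^Tv(ts)-\widetilde q^Tu(-ts)\\
 &=B_p(u_a,u_{a'})-B_{\widetilde p}(u_a,u_{a'}).
\end{align*}
The charges are bounded because $Q\ge b_-I$. Thus $u^\flat$ is the sum of the even function $-\log t\,(\sum_jq_j)E$, of norm $O(|\log t|)$, and a function of norm $O(1)$. The same holds for $v^\flat$. The pairing of the two even summands vanishes, so \eqref{eq:schwarz} gives
\[
 \|F(p)-F(\widetilde p)\|\lesssim t^{2N-1}|\log t|.
\]
Theorem~\ref{thm:upper} supplies the reverse inequality and the upper bounds for the constants.
\end{proof}

\begin{corollary}[The resolution limit]\label{cor:noise}
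Under the hypotheses of Theorem~\ref{thm:lower}, let the response be known up to an error of operator norm at most $\eta$. There are $c_1,c_2>0$ such that the following holds for small $h$. If $\eta\le c_1h^{2N-1}\log(1/h)$, a residual minimizer locates all sites to within $h/4$, uniformly on $\mathcal P_N(h)$. If $\eta\ge c_2h^{2N-1}\log(1/h)$, no estimator does so.
\end{corollary}
\begin{proof}
A minimizer over the compact class has response within $2\eta$ of the true one, and Theorem~\ref{thm:upper} applies. For the converse, use the pair of Theorem~\ref{thm:lower} at separation $C'h$, where $C'\ge1$ is fixed so large that $\dpos>h/2$. For large $c_2$, the midpoint of the two responses is an admissible datum for both configurations. No list of sites is within $h/4$ of both.
\end{proof}

\section{Sharp collision conditioning for Foldy--Lax scattering}\label{sec:foldy}

Fix $k>0$ and $d\in\{2,3\}$. We use the following Green functions, radiation constants and interaction sizes:
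\[
 \begin{array}{llll}
 d=2:\quad & G_k(r)=\tfrac i4H_0^{(1)}(kr),\quad & g_d=\tfrac14,\quad & \omega(h)=\log(1/h),\\[4pt]
 d=3: & G_k(r)=e^{ikr}/(4\pi r), & g_d=k/(4\pi), & \omega(h)=1/h.
 \end{array}
\]
Lossless point scatterers $p=(X,b)$, with real $b_j$, have the Foldy--Lax matrix
\[
 Q_{jj}=b_j+ig_d,\qquad Q_{ij}=G_k(|x_i-x_j|)\quad(i\ne j);
\]
see \cite{Foldy}, and \cite{CS} for the relation to small sound-soft obstacles. Up to a constant factor, their far field for the incident direction $\theta$ is
\[
 F^\infty_p(\theta',\theta)=-\sum_{j,l}e^{-ik\theta'\cdot x_j}(Q^{-1})_{jl}\,e^{ik\theta\cdot x_l}.
\]
Fix a compact $K\subset\R^d$ and $\Theta>1$. Let $\mathcal P_N(h,\beta)$ consist of the configurations with $h$-separated sites in $K$ and $b_j\in[\beta,\Theta\beta]$.

\begin{theorem}[The linear exponents are exact]\label{thm:foldy}
Let $N\ge2$. There are $C_0,h_0>0$ such that the following holds for $h\le h_0$ and $\beta\ge C_0\omega(h)$, with constants independent of $h$ and $\beta$. For every incident direction $\theta$ and all $p,\widetilde p\in\mathcal P_N(h,\beta)$,
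\begin{equation}\label{eq:foldyupper}
 \frac{\dpos}h+\frac{\dstr}\beta\lesssim\frac\beta{h^{2N-1}}\max_{\theta'}|(F_p^\infty-F_{\widetilde p}^\infty)(\theta',\theta)|.
\end{equation}
Suppose also that $K$ contains a segment, and that $\Theta>2$ if $d=2$ and $\Theta>N$ if $d=3$. Then some $p,\widetilde p\in\mathcal P_N(h,\beta)$ satisfy
\begin{equation}\label{eq:foldylower}
 \max_{\theta',\theta}|(F_p^\infty-F_{\widetilde p}^\infty)(\theta',\theta)|\asymp\frac{h^{2N-1}}\beta,\qquad \dpos\asymp h,\qquad \dstr\asymp\beta.
\end{equation}
\end{theorem}
\begin{proof}
We have $Q=\diag(b_j)+O(\omega(h))$. For large $C_0$, the charges $q=Q^{-1}(e^{ik\theta\cdot x_j})_j$ therefore satisfy $|q_j|\asymp1/\beta$, and so do those of $\widetilde p$. The maximum $\delta$ in \eqref{eq:foldyupper} is the second observation in \eqref{eq:obs} for the difference of the charge measures. By \eqref{eq:product} and Lemma~\ref{lem:matching}, $\dpos h^{2N-2}\lesssim\beta\delta$.

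This proves \eqref{eq:foldyupper} if $\dpos>c_0h$. Otherwise \eqref{eq:mass} gives $|q-\widetilde q|\lesssim h^{-(2N-1)}\delta+\dpos/\beta$. Moreover $|G_k'(r)|\lesssim\omega(h)/h$ for $r\ge h$. Subtracting the charge equations as in \eqref{eq:balance}, we get
\[
 \frac{\dstr}\beta\lesssim\frac{\omega(h)}\beta\,\frac{\dpos}h+\dpos+\beta|q-\widetilde q|.
\]
This completes the proof of \eqref{eq:foldyupper}.

For the lower bound use Lemma~\ref{lem:nodes}, with the logarithm if $d=2$ and with $1/|\xi|$ if $d=3$. Choose the nodes so that $\max w_j/\min w_j<\Theta$. Place the sites at $c\pm ts_je$, as in Theorem~\ref{thm:lower}.

For $d=2$ we have $G_k(r)=A_k(r)-(2\pi)^{-1}J_0(kr)\log r$, where $A_k$ is even and entire and $\im A_k(0)=1/4$. Holding $t$ fixed, define
\[
 \begin{array}{lll}
 d=2:\quad & E(\xi)=-J_0(k\xi)/(2\pi),\quad & A(\xi)=A_k(\xi)+E(\xi)\log t,\\[4pt]
 d=3: & E(\xi)=\cos(k\xi)/(4\pi t), & A(\xi)=i\sin(k\xi)/(4\pi\xi).
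 \end{array}
\]
The off-diagonal entries of $\mathcal Q(t)$ are then exactly $G_k(t|s_i-s_j|)$. Let $\beta_0=\beta_*\beta$, with a fixed $\beta_*$ satisfying $\max w_j<\beta_*<\Theta\min w_j$. The diagonal entries have the form $b_j+ig_d$, with real
\[
 b_j=\beta_0/w_j+O(\omega(h)).
\]
For large $C_0$ these numbers lie in $[\beta,\Theta\beta]$. They define two mirror configurations with the common Foldy--Lax matrix $\mathcal Q(t)$. Lemma~\ref{lem:nodes} gives $\dpos\asymp h$ and, after a further increase of $C_0$, $\dstr\asymp\beta$.

For complex $|\tau|\le1$ we have $\mathcal Q(\tau)=\diag(\beta_0/w_j)+O(\omega(h))$, and so $\|\mathcal Q(\tau)^{-1}\|\lesssim1/\beta$. The far fields differ by $-\mathcal D_t(u,v)$, where $u(\xi)=e^{-ik\theta'\cdot(c+\xi e)}$ and $v(\xi)=e^{ik\theta\cdot(c+\xi e)}$. Lemma~\ref{lem:allorders} and the Schwarz lemma bound this by $Ct^{2N-1}/\beta$, uniformly in both directions. The reverse bound in \eqref{eq:foldylower} follows from \eqref{eq:foldyupper}.
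\end{proof}

The proof of Corollary~\ref{cor:noise} now shows that the critical far-field noise on these classes has order $h^{2N-1}/\beta$. This holds from the Born limit $\beta\to\infty$ up to couplings at which the multiply scattered field is a fixed fraction of the incident field.

\section{A square-root exponent for generic collinear clusters}\label{sec:generic}

We return to biharmonic defects. Suppose that $K$ contains a segment with midpoint $c$, and rotate the coordinates so that it is horizontal. A \emph{shape} is a pair $(s,\alpha)\in(-1,1)^N\times(0,\infty)^N$ with distinct $s_j$. At scale $t$ it has the sites $c+ts_j$ and the strengths $\alpha_j$. A dot denotes the derivative along a tangent vector $(\dot s,\dot\alpha)\in\R^{2N}$. Put
\[
 \varsigma(t)=\min_{|(\dot s,\dot\alpha)|=1}\|\dot F\|.
\]
For the Born response $-\sum_j\alpha_j\psi(x_j)\psi(x_j)^*$, the corresponding minimum is $O(t^{2N-1})$ at every shape. Indeed, some unit tangent vector annihilates the moments of degree at most $2N-2$, and Taylor's formula applies.

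For a symmetric real polynomial $P$ in two variables, define
\[
 I_P(s,\alpha)=\sum_{i\ne j}\alpha_i\alpha_j(s_i-s_j)^4P(s_i,s_j)\log|s_i-s_j|.
\]

\begin{lemma}[Logarithmic pair moments]\label{lem:rank}
Let $N\ge5$ and $n=\lceil\sqrt N\rceil$. At almost every shape, the differentials of the $I_P$ with $\deg P\le8n-2$ have no common nonzero null vector.
\end{lemma}
\begin{proof}
Let $P$ run through a basis. The Jacobian matrix is
\[
 \mathsf J_0+\sum_{i<j}\xi_{ij}\mathsf J_{ij},\qquad \xi_{ij}=\log|s_i-s_j|.
\]
All the matrices have polynomial entries, and $\mathsf J_{ij}$ is the Jacobian of the functions $2\alpha_i\alpha_j(s_i-s_j)^4P(s_i,s_j)$. Each $2N\times2N$ minor is thus a polynomial in $(s,\alpha,\xi)$, evaluated at the logarithms.

If such a minor vanishes on a set of positive measure, it vanishes on a whole chamber of ordered nodes. Analytic continuation around the complex hyperplanes $s_i=s_j$ adds arbitrary independent multiples of $2\pi i$ to the $\xi_{ij}$. The polynomial must then be zero. Its part of degree $2N$ in $\xi$ is the corresponding minor of $\sum\xi_{ij}\mathsf J_{ij}$. It therefore suffices to make this last matrix injective for one choice of the independent variables $s,\alpha,\xi$. In this choice the $s_j$ may coincide.

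Put $\alpha_j=1$ for all $j$. For $j\le n$ put $s_j=j$, and join these $n\ge3$ indices to one another. Join each remaining index $j$ to one index $i\le n$, and choose $s_j\in\{n+1,\ldots,2n\}$ so that the pairs $(i,s_j)$ are distinct. This is possible because $N\le n^2$. Let $\xi$ be the adjacency matrix of this graph. Different edges give different unordered pairs $\{s_i,s_j\}$, and $s_i\ne s_j$ on every edge.

Tensor Hermite interpolation on $\{1,\ldots,2n\}^2$ prescribes values and gradients with degree at most $4n-1$ in each variable. After symmetrization, $(x-y)^4P(x,y)$ can therefore be given arbitrary values and gradients at the edge points $(s_i,s_j)$, $i<j$, with $\deg P\le8n-2$. A null vector must consequently satisfy $\dot s_i=\dot s_j=0$ and $\dot\alpha_i+\dot\alpha_j=0$ on every edge. The graph is connected and contains a triangle, so the vector is zero.
\end{proof}

\begin{theorem}[Generic local conditioning]\label{thm:generic}
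Let $N\ge5$. For almost every shape and all small $t$,
\[
 t^{\,8\lceil\sqrt N\rceil+3}\lesssim\varsigma(t)\lesssim t^{\,\lceil\sqrt{8N}\rceil-2}.
\]
The upper bound holds at every shape.
\end{theorem}
\begin{proof}
Put $l_0=8\lceil\sqrt N\rceil+2$ and $L=\log(1/t)$. For a unit tangent vector, let
\[
 \dot\mu(f)=\sum_j\bigl(\dot\alpha_jf(s_j)+\alpha_j\dot s_jf'(s_j)\bigr).
\]
Choose the inputs of Lemma~\ref{lem:total} at the given shape and hold them fixed. Total fields depend continuously on the configuration in $C^1$. Differentiating \eqref{eq:aless} therefore gives
\[
 |\dot\mu(U_lU_{l'})|\lesssim t^{-l-l'}\|\dot F\|.
\]
With $l'=0$, this and \eqref{eq:total} yield
\begin{equation}\label{eq:genericmoments}
 |\dot\mu(z^l)|\lesssim t^{-l_0}\|\dot F\|+t^2L,\qquad l\le l_0.
\end{equation}

Now use \eqref{eq:double} with $\nu=\mu$ and $S=(z-\zeta)^2P$, where $P$ is homogeneous and symmetric of degree at most $l_0-4$. On the real axis, the coefficient of $\ell_t$ in that formula is a polynomial of degree at most $l_0$, which is controlled by \eqref{eq:genericmoments}. Applying $\dot\mu$ to the remaining integral gives a constant multiple of $\dot I_P$. Hence
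\[
 |\dot I_P|\lesssim Lt^{-l_0}\|\dot F\|+t^2L^2.
\]
At the shapes of Lemma~\ref{lem:rank}, the maximum of the left side over a basis is bounded below, uniformly in the unit tangent vector. Thus $\varsigma(t)\gtrsim t^{l_0}/L\ge t^{l_0+1}$ for small $t$.

For the upper bound put $B_{ll'}=\sum_{i,j}s_i^l(Q^{-1})_{ij}s_j^{l'}$. Both $Q^{-1}$ and $\dot Q$ are bounded uniformly in $t$, so $|\dot B_{ll'}|\lesssim1+l+l'$. There are $\lfloor(n+2)^2/4\rfloor$ pairs with $l\le l'$ and $l+l'\le n$. For $n=\lceil\sqrt{8N}\rceil-3$ this number is less than $2N$. Some unit tangent vector, depending on $t$, therefore annihilates all the $B_{ll'}$ with $l+l'\le n$.

For a unit input, the $l$th Taylor coefficient of $\xi\mapsto u_a(c+\xi)$ is $O(C^l)$. Expanding both incident fields gives
\[
 \|\dot F\|\lesssim\sum_{l+l'>n}(Ct)^{l+l'}(1+l+l')\lesssim t^{n+1}.\qedhere
\]
\end{proof}

\end{document}
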